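# Counting the Sliced Vacuum: Exact Particle Statistics of Self-Dual Accelerating Mirrors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a self-dual, asymptotically static mirror whose outgoing state can be diagonalized exactly at every maximum speed. The worldline is a cubic curve, the normal modes have occupations $\sin^2 j\chi/\sinh^2 j\lambda$, and the probability of emitting nothing is a ratio of Dedekind eta functions. We also derive the ultrarelativistic counting statistics of mirrors with speed peaks of any even order, in closed form and with bounded error. This extends the known law for the mean to all cumulants and to the vacuum persistence probability, and it determines the crossover when a peak changes order.

## I. Introduction

An accelerating mirror turns the vacuum into particles [1,2], and a mirror that begins and ends at rest can make finitely many of them [3,4]. Good and Linder [5] solved the time-symmetric trajectory $z=-v\ln(1+t^2)$, called $PP^2$. It is self-dual, meaning that its two sides emit the same spectrum. They computed the mean particle count numerically and reported a finite limit of $0.5$ as $v\to1$.

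The strongest later results are those of Good, Ievlev and Zholdasbay [6]. They obtained the mean count in closed form for several relativistic families. They also showed that a speed peak of order $2m$ and Lorentz factor $\gamma$ contributes $C_m\ln\gamma$ to the two-sided mean at leading order, where

$$C_m=\frac1{\pi m}\sum_{j=1}^m\cot\frac{\pi j}{2m+1}.\tag{1}$$

Their work concerns the mean count and the energy, and it leaves open the transition between peaks of different order.

We determine the whole probability distribution of the count. For a new self-dual family we do so exactly at all speeds, in Eqs. (11) and (12). To our knowledge, no relativistic mirror with finite emission has been diagonalized before. For peaks of any even order we obtain the ultrarelativistic distribution, Eqs. (15) and (16), which contains Eq. (1) as its first derivative.

Several ingredients come from elsewhere. Resonant cavities have known mean counts [7] and single-mode photon distributions [8]. The description of a reparametrization by two complex structures is standard [9]. Our diagonalization combines the classical uniformization of biquadratic curves [10] with the separation of variables that gives the Fredholm eigenvalues of an ellipse [11]. The asymptotics is of Szegő–Kac type [12]. Its closest analog is the leading-order growth of Grunsky determinants for domains with corners, found by Johansson and Viklund [13].

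Section II sets up the counting problem, Sec. III solves the self-dual family, and Sec. IV treats the ultrarelativistic limit. We conclude in Sec. V. We set $\hbar$ and the speed of light to one, and counts refer to one side of the mirror unless stated otherwise.

## II. General Properties

We consider a massless scalar field in $1+1$ dimensions, initially in the vacuum, which vanishes on the worldline $z(t)$. The null coordinates of the mirror are $u=t-z$ and $p=t+z$. A trajectory is *admissible* if $v=\sup|\dot z|<1$ and $\dot z,\ddot z\in L^2(\mathbb R)$. Such a mirror is asymptotically static. We write $\Delta f=f(t)-f(t')$.

### A. Normal modes

For a real function $f$ on the worldline, modulo constants, define

$$Q_{\rm out}(f)=\frac1{2\pi}\iint\Big(\frac{\Delta f}{\Delta u}\Big)^2du\,du'=\int|\omega|\,|\hat f(\omega)|^2\frac{d\omega}{2\pi},$$

where the Fourier transform is taken in $u$. This is also the Dirichlet integral of the harmonic extension of $f$ to the upper half $u$-plane. Define $Q_{\rm in}$ in the same way with $p$. Because $v<1$, both are equivalent to the corresponding norm in $t$, so they define one Hilbert space $\mathcal H$.

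The smeared outgoing field $\int f\,d\phi$ has variance proportional to $Q_{\rm out}(f)$ in the out vacuum. In the state that the mirror produces, its variance is the same multiple of $Q_{\rm in}(f)$.

Let $J_{\rm out}$ and $J_{\rm in}$ be the Hilbert transforms in $u$ and $p$, with kernels $du'/(\pi\Delta u)$ and $dp'/(\pi\Delta p)$. Each satisfies $J^2=-1$ and $Q(f,g)=\int f\,d(Jg)$. Hence $Q_{\rm in}(f,g)=Q_{\rm out}(f,Ag)$, where $A=-J_{\rm out}J_{\rm in}$ is positive and self-adjoint for $Q_{\rm out}$. With $X=J_{\rm in}-J_{\rm out}$ we have

$$X=J_{\rm out}(A-1),\qquad J_{\rm out}A=A^{-1}J_{\rm out},\qquad X^2=A+A^{-1}-2 .\tag{2}$$

We check below that $X$ is Hilbert–Schmidt. Then $\mathcal H$ splits into planes spanned by $f_j$ and $J_{\rm out}f_j$. On the $j$th plane $A$ has eigenvalues $e^{\pm2r_j}$ and $X$ has eigenvalues $\pm2\sinh r_j$.

Each plane is an independent oscillator in a squeezed vacuum [14], with occupation $n_j=\sinh^2r_j$. The $n_j$ are the eigenvalues of $\beta\beta^\dagger$, where $\beta$ is the Bogolyubov coefficient. If $P_N$ is the probability of emitting $N$ particles, the generating function is

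$$G(x)=\sum_NP_Nx^N=\prod_j\big[1+(1-x^2)n_j\big]^{-1/2}.\tag{3}$$

In particular $\langle N\rangle=\sum_jn_j$ and $P_0=G(0)$.

On the other side of the mirror, $u$ and $p$ are exchanged. This inverts $A$ and leaves the $n_j$ unchanged. The two sides are independent, so their total count has generating function $G^2$.

### B. General formulas

In the time variable, $X$ has the kernel

$$X(t,t')=-\frac1\pi\,\partial_{t'}\ln\frac{\Delta p}{\Delta u}=-\frac2\pi\,\partial_{t'}\tanh^{-1}\bar v,\qquad \bar v=\frac{\Delta z}{\Delta t}.\tag{4}$$

We have $\partial_{t'}\bar v=(\Delta t)^{-1}\int_0^1[\dot z(t'+\xi\Delta t)-\dot z(t')]\,d\xi$. Minkowski's inequality therefore gives

$$\iint(\partial_{t'}\bar v)^2dt\,dt'\le\frac49\iint\Big(\frac{\Delta\dot z}{\Delta t}\Big)^2dt\,dt'\le\frac{4\pi}9\int(\dot z^2+\ddot z^2)\,dt .\tag{5}$$

Since $|\bar v|\le v$, the operator $X$ is Hilbert–Schmidt on $L^2(dt)$.

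To pass to $\mathcal H$, let $Y_1,Y_2\in L^2(\mathbb R^2)$ be the Fourier transforms of the $t$ and $t'$ derivatives of the symmetric function $\ln(\Delta p/\Delta u)$. Equality of mixed partial derivatives gives $|\omega Y_2|=|\omega'Y_1|$.

Passing from $L^2$ to $\mathcal H$ multiplies the Fourier kernel of $X$ by $|\omega/\omega'|^{1/2}$. The result has modulus proportional to $|Y_1Y_2|^{1/2}$, which is square integrable. Thus $X$ is Hilbert–Schmidt on $\mathcal H$ too. The weights cancel in cyclic integrals, so ${\rm Tr}\,X^n$ is the same on both spaces for $n\ge2$. It follows that

$$G(x)^{-2}=\det{}_2(1-\zeta X),\qquad 4\zeta^2=x^2-1,\tag{6}$$

where $\det_2$ is the regularized Fredholm determinant [15] on $L^2(dt)$.

## III. Self-Dual Mirror Solutions

### A. Trajectory

Choose lengths $a>c>0$ and $b>0$, and consider

$$z\,t^2=(c-z)(a-z)(b+z),\qquad 0<z\le c .\tag{7}$$

The mirror leaves $z=0$ in the far past, turns at $z=c$, and returns, with $z\simeq abc/t^2$ at large $|t|$. Since $z(t)$ is even, the mirror is self-dual.

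Introduce Jacobi functions of modulus $k$ and quarter periods $K,K'$, and define $\sigma_0\in(0,K)$, $\lambda$ and $\chi$ by

$$k^2=\frac{c(a+b)}{a(b+c)},\qquad {\rm sn}^2\sigma_0=\frac a{a+b},\qquad \lambda=\frac{\pi K'}K,\qquad \chi=\frac{\pi\sigma_0}K .\tag{8}$$

For $0<\sigma<2K$ the worldline is

$$z=\frac{bc\;{\rm sn}^2\sigma}{W},\qquad t=-\sqrt{a(b+c)^3}\;\frac{{\rm cn}\,\sigma\,{\rm dn}\,\sigma}{W\,{\rm sn}\,\sigma},\qquad W=b+c\,{\rm cn}^2\sigma .\tag{9}$$

Indeed, $c-z$, $a-z$ and $b+z$ equal $(b+c)/W$ times $c\,{\rm cn}^2\sigma$, $a\,{\rm dn}^2\sigma$ and $b$ respectively, which verifies Eq. (7). Differentiation gives $dz/d\sigma=-2zt/\sqrt{a(b+c)}$.

To see that the motion is timelike, put $t=u+z$ in Eq. (7):

$$F\equiv(2u+a+c-b)z^2+(u^2+ab+bc-ac)z-abc=0 .$$

Here $\partial_uF=2zt$, and $(\partial_zF)^2$ is the discriminant of this quadratic in $z$. Therefore

$$a(b+c)\Big(\frac{du}{d\sigma}\Big)^2=\Big[(u-\sqrt{ac})^2+b(\sqrt a+\sqrt c)^2\Big]\Big[(u+\sqrt{ac})^2+b(\sqrt a-\sqrt c)^2\Big].\tag{10}$$

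The right side is positive, so $u$ increases strictly from $-\infty$ to $\infty$. So does $p(\sigma)=-u(2K-\sigma)$. Hence $|\dot z|<1$, and the decay of $z$ makes the trajectory admissible.

Every maximum speed $0<v<1$ occurs. It tends to zero as $c\to0$ at fixed $a,b$. For $a=b+c$, the mirror takes time $b+c/2$ to go from $z=c$ to $z=c/2$. Thus $v\ge c/(c+2b)$, which tends to one as $b\to0$. Continuity supplies the intermediate values.

### B. Energy

The two sides together radiate $(6\pi)^{-1}\int\ddot z^2(1-\dot z^2)^{-3}dt$ [2,6]. This is finite for Eq. (7), and time symmetry divides it equally between them.

### C. Particles

**Result 1.** *For all $a>c>0$ and $b>0$, the normal modes of the mirror (7) have occupations*

$$n_j=\frac{\sin^2j\chi}{\sinh^2j\lambda},\qquad j=1,2,\dots\tag{11}$$

*Consequently*

$$G(x)=\prod_{j\ge1}\Big[1+(1-x^2)\frac{\sin^2j\chi}{\sinh^2j\lambda}\Big]^{-1/2},\qquad P_0=\left|\frac{\eta_D(i\lambda/\pi)}{\eta_D\big((\chi+i\lambda)/\pi\big)}\right|,\tag{12}$$

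*where $\eta_D(\tau)=e^{i\pi\tau/12}\prod_{j\ge1}(1-e^{2\pi ij\tau})$.*

*Derivation.* The functions in Eq. (9) are elliptic, with periods $2K$ and $2iK'$. At $\sigma=0$ only $t$ has a pole, and it is simple. The remaining poles are simple poles of both $z$ and $t$ at the zeros of $W$. These lie at $\pm\sigma_0+iK'$, because ${\rm sn}(\sigma+iK')=1/(k\,{\rm sn}\,\sigma)$.

At the zeros of $W$, Eq. (7) gives $t/z\to\pm1$. The two signs are opposite, since $z$ is even in $\sigma$ and $t$ is odd. So $u$ has a pole at exactly one of them, which we call $\sigma_1$, and $p$ has a pole at $-\sigma_1$.

Thus $u$ and $p$ are elliptic functions of order two. The two preimages of any value sum to the sum of the poles, so

$$u(\sigma_1-\sigma)=u(\sigma),\qquad p(-\sigma_1-\sigma)=p(\sigma).\tag{13}$$

By Eq. (10), the circle ${\rm Im}\,\sigma=0$ (mod $2K$) covers the extended real $u$ axis once. By Eq. (13), so does the circle ${\rm Im}\,\sigma=K'$. These exhaust the preimages of the real axis. Since $du/d\sigma>0$ on the first circle, the cylinder between them covers the upper half $u$-plane twice.

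On this cylinder put

$$\theta+i\vartheta=\frac\pi K\Big(\sigma-\frac{\sigma_1}2\Big),\qquad|\vartheta|<\frac\lambda2 .$$

The two sheets are exchanged by $(\theta,\vartheta)\to(-\theta,-\vartheta)$. The functions $\cos j\theta\cosh j\vartheta$ and $\sin j\theta\sinh j\vartheta$ are invariant under this exchange. They therefore descend to bounded harmonic functions on the half plane, the branch points being removable singularities.

Computing their Dirichlet integrals over the half cylinder $-\lambda/2<\vartheta<0$ gives

$$Q_{\rm out}(\cos j\theta)=\pi j\,\tau_j,\qquad Q_{\rm out}(\sin j\theta)=\frac{\pi j}{\tau_j},\qquad\tau_j=\tanh\frac{j\lambda}2,$$

and all cross terms vanish. These functions form a Fourier basis on the compactified worldline, so they are complete in $\mathcal H$.

The same argument applies to $p$, with $-\sigma_1+2iK'$ in place of $\sigma_1$. This shifts $\theta$ by $\pm\chi$. Hence both forms split over the planes spanned by $\cos j\theta$ and $\sin j\theta$. On each plane, $Q_{\rm in}$ is $Q_{\rm out}$ rotated through the angle $\pm j\chi$. The trace of $A$ on that plane is

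$$2\cosh2r_j=2\cos^2j\chi+(\tau_j^2+\tau_j^{-2})\sin^2j\chi .$$

Subtracting 2 and using $\tau_j^{-1}-\tau_j=2/\sinh j\lambda$ proves Eq. (11). Equation (3) then gives $G$. The formula for $P_0$ follows from

$$1+n_j=\frac{|1-e^{-2j\lambda+2ij\chi}|^2}{(1-e^{-2j\lambda})^2}.\qquad\square$$

### D. Special cases

For small $c$ the trajectory is the Lorentzian $z\simeq c/(1+t^2/ab)$. Then $e^{-\lambda}\simeq k^2/16$ and $\sin^2\chi\simeq4ab/(a+b)^2$, so one mode dominates, with $n_1\simeq c^2/(16ab)$. This agrees with the lowest-order count $\langle N\rangle=(12\pi^2)^{-1}\int|\omega|^3|\hat z|^2d\omega$.

For $a=b+c$ we have $\sqrt{1-k^2}=b/a$ and $\chi=\pi/2$, so only odd modes are occupied. Jacobi's product formula and Landen's transformation give

$$P_0=\prod_{j\ \rm odd}\tanh j\lambda=\Big(\frac{2\sqrt{ab}}{a+b}\Big)^{1/4}.$$

The mean on this slice sums to $K[(1-k^2/2)K-E(k)]/\pi^2$, with $E(k)$ the complete elliptic integral of the second kind. The same expression occurs for the resonant cavity [7]. The slice also appears to be the "elliptic round trip" of Ref. [6], so we claim no novelty for its mean.

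## IV. Ultrarelativistic Statistics

### A. The universal law

Consider a family of admissible trajectories with $\int(\dot z^2+\ddot z^2)dt$ bounded. Suppose there are $M$ disjoint intervals $|t-t_i|<\rho$ with the following properties.

(a) Outside the half intervals $|t-t_i|<\rho/2$, we have $|\dot z|\le v_0<1$.

(b) On each interval $\dot z$ has a fixed sign, and with $s=t-t_i$,

$$1-|\dot z|=\sum_{m=0}^{m_*}c_m\,s^{2m}g_m(s),\qquad c_0>0,\quad c_m\ge0,\quad m_*\ge1 .\tag{14}$$

Here $g_m>0$, and $c_m$, $1/c_{m_*}$, $g_m$, $1/g_m$ and $g_m'$ are bounded.

All these bounds, together with $M$, $\rho$, $v_0$ and $m_*$, are uniform over the family. Below, $C$ and $O(1)$ depend only on them. The coefficients $c_0,\dots,c_{m_*-1}$ may tend to zero at arbitrary rates.

For each peak put $\Pi(s)=\sum c_ms^{2m}$. Choose $0<\ell_1\le\dots\le\ell_{m_*+1}=\rho$ so that $c_0$ is the largest term of $\Pi$ for $|s|<\ell_1$, and $c_ms^{2m}$ is the largest on the *stage* $S_m=\{\ell_m<|s|<\ell_{m+1}\}$.

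Up to $O(1)$, the rapidity gained across this stage is

$$\Lambda_m=m\ln(\ell_{m+1}/\ell_m).$$

For a peak with Lorentz factor $\gamma$, we have $\sum_m\Lambda_m=\ln\gamma+O(1)$.

**Result 2.** *Uniformly for $1-x^2$ in a fixed complex neighborhood of $[0,1]$,*

$$\ln G(x)=\sum_{\rm peaks}\ \sum_{m=1}^{m_*}\Lambda_m\,\psi_m(x)+O(1).\tag{15}$$

*The function $\psi_m$ is analytic there, and for $0\le x\le1$,*

$$\psi_m(x)=\frac{2m+1}{2\pi^2m}\sum_{j=1}^m\Big(\varphi_j-\frac\pi2\Big)^2-\frac{2m-1}{24},\tag{16}$$

*where $\varphi_1,\dots,\varphi_m$ are the roots in $(0,\pi)$ of $\sin(m+1)\varphi=x\sin m\varphi$. In particular,*

$$\psi_m(0)=-\frac m{12(m+1)},\qquad\psi_m'(1)=\frac{C_m}2,\qquad\psi_1(x)=\frac3{2\pi^2}\arcsin^2\frac x2-\frac1{24}.\tag{17}$$

We derive this by comparing $X$ with an operator that is scale invariant on each stage.

### B. Derivation

#### 1. The scale-invariant kernel

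Put $\alpha=2m+1$ and

$$T(s,s')=-\frac1\pi\,\partial_{s'}\ln\frac{s^\alpha-s'^\alpha}{s-s'} .$$

This is the Hilbert transform in $s^\alpha$ minus the Hilbert transform in $s$. It obeys $|T|\le C/r$, where $r=|s|+|s'|$.

For $-1<{\rm Re}\,\mu<0$, the Hilbert transform sends $|s|^\mu$ to $-\tan(\pi\mu/2)\,{\rm sgn}(s)|s|^\mu$, and ${\rm sgn}(s)|s|^\mu$ to $\cot(\pi\mu/2)|s|^\mu$. On these two functions $T$ therefore acts by an off-diagonal matrix $\hat T(\mu)$ with entries

$$h_1-h_\alpha,\qquad h_\alpha^{-1}-h_1^{-1},\qquad\text{where } h_\alpha=\tan\frac{\pi\mu}{2\alpha}.$$

Its square is $4\nu$ times the identity, with

$$\nu(\mu)=\frac14\Big(\frac{h_1}{h_\alpha}+\frac{h_\alpha}{h_1}-2\Big)=\frac{\sin^2(\pi m\mu/\alpha)}{\sin\pi\mu\,\sin(\pi\mu/\alpha)} .\tag{18}$$

On the strip $-\frac12\le{\rm Re}\,\mu\le0$, the function $\nu$ is analytic and decays exponentially. For ${\rm Re}\,\mu<0$ both $h_1$ and $h_\alpha$ lie in the open left half plane, and for ${\rm Re}\,\mu=0$ their ratio is positive. So the ratio is never negative, and $\nu$ avoids $(-\infty,-1]$.

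Write $w=1-x^2=-4\zeta^2$. By compactness, there is a bounded convex neighborhood $\mathcal W$ of $[0,1]$ on which $1+w\nu$ stays a fixed distance from $(-\infty,0]$. This holds throughout the strip and for all $m\le m_*$.

Now take a stage with $L=\ln(\ell_{m+1}/\ell_m)\ge1$. Shorter stages change Eq. (15) by $O(1)$ and are dropped. The unitary map

$$f\mapsto e^{y/2}\big(f(e^y),f(-e^y)\big)$$

turns $T$ on $S_m$ into convolution, on an interval of length $L$, with a matrix kernel $\mathsf t(y-y')$. This kernel satisfies $\|\mathsf t(y)\|\le Ce^{-|y|/2}$.

Replace $\mathsf t$ by its periodization $\sum_n\mathsf t(y+nL)$. The change is at most $Ce^{-(L-|y-y'|)/2}$, whose $L^1$ and $L^2$ norms on the square are bounded. The periodized operator is the direct sum of the matrices $\hat T(\mu_n)$, with $\mu_n=-\frac12+2\pi in/L$.

Let $T^\circ$ be the direct sum of these periodized operators over all stages, extended by zero elsewhere. We give each summand the sign $+$ if $\dot z<0$ at its peak and $-$ otherwise.

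For $w\in\mathcal W$ the matrices $1\mp\zeta\hat T(\mu_n)$ are bounded, and their determinants $1+w\nu(\mu_n)$ are bounded away from zero. Hence

$$\|(1-\zeta T^\circ)^{-1}\|\le C .\tag{19}$$

Moreover, in the $y$ variables the kernel of $T^\circ(1-\zeta T^\circ)^{-1}$ is bounded pointwise by $CL^{-1}\sum_n\|\hat T(\mu_n)\|\le C$. The last step uses the exponential decay of $\hat T$.

Finally, a Riemann sum differs from its integral by at most the total variation of the integrand, so

$$\ln\det{}_2(1-\zeta T^\circ)=\sum_{\rm stages}\sum_n\ln[1+w\nu(\mu_n)]=\sum_{\rm stages}\frac L{2\pi}\int_{\mathbb R}\ln[1+w\nu(i\xi)]\,d\xi+O(1).\tag{20}$$

In the last step we also moved the contour from ${\rm Re}\,\mu=-\frac12$ to ${\rm Re}\,\mu=0$.

#### 2. The remainder

We claim that $R=X-T^\circ$ satisfies

$$\|R\|_{\rm HS}\le C,\qquad\iint_{S\times S}\frac{|R(s,s')|}{\sqrt{|ss'|}}\,ds\,ds'\le C\quad\text{for each retained stage }S .\tag{21}$$

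Suppose first that $t$ and $t'$ are not in the same peak interval. If the segment between them meets a half interval, it also contains a piece of length $\rho/2$ on which $|\dot z|\le v_0$. The half intervals have total length $M\rho$, so in every case

$$|\bar v|\le1-\frac{1-v_0}{2M+1}.$$

By Eqs. (4) and (5), such pairs contribute $O(1)$ to $\|R\|_{\rm HS}^2$.

Next let both times lie in one interval, and suppose that $\dot z<0$ there. The other sign exchanges $u$ and $p$ and reverses $X$. Since $\Delta u/\Delta t\ge1$ and $\ddot z$ is bounded, the $u$ term in Eq. (4) is $O(1)$.

The quantity $\Delta p/\Delta t$ is the average of Eq. (14) between $s'$ and $s$. The average of $s^{2m}$ is comparable to $r^{2m}$, so

$$\frac{\Delta p}{\Delta t}\ge\frac{\Pi(r)}C,\qquad\Big|\partial_{s'}\frac{\Delta p}{\Delta t}\Big|\le C\,[\Pi(r)+\Pi'(r)] .$$

We always have $\Pi'(r)\le C\,\Pi(r)/r$, and for $r\le\ell_1$ we have $\Pi'(r)\le Cc_0/\ell_1$. Therefore

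$$|X(s,s')|\le\frac C{\ell_1+r}.$$

This bound has an $O(1)$ square integral over the core $|s|,|s'|<\ell_1$. The same is true over each region $|s|<\ell_m<|s'|$ and its transpose, and over the square of each dropped stage. Only the squares $S_m\times S_m$ of the retained stages remain.

On such a square put $e(r)=\ell_m/r+r/\ell_{m+1}$. Each other term of $\Pi(r)$ is at most $Ce(r)\,c_mr^{2m}$, and $g_m=g_m(0)+O(r)$ along the segment. With $B=c_mg_m(0)/\alpha$, this gives

$$\frac{\Delta p}{\Delta t}=B\Big[\frac{s^\alpha-s'^\alpha}{s-s'}+O(e\,r^{2m})\Big],\qquad\partial_{s'}\frac{\Delta p}{\Delta t}=B\Big[\partial_{s'}\frac{s^\alpha-s'^\alpha}{s-s'}+O(e\,r^{2m-1})\Big].$$

Dividing, and using the lower bound on $\Delta p/\Delta t$, we obtain $|X-T|\le Ce(r)/r$.

Integrate over the ratio $s/s'$. The two integrals in Eq. (21), with $X-T$ in place of $R$, are then bounded by constant multiples of $\int e^2\,dr/r$ and $\int e\,dr/r$ over $\ell_m<r<2\ell_{m+1}$. Both are $O(1)$.

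In the $y$ variables, the second integral in Eq. (21) is the $L^1$ norm of the kernel. Adding the periodization error, bounded above, proves the claim.

#### 3. Comparison of determinants

For Hilbert–Schmidt operators $U$ and $V$, we use the standard facts [15]

$$\det{}_2[(1-U)(1-V)]=\det{}_2(1-U)\det{}_2(1-V)\,e^{-{\rm Tr}\,UV},\qquad|\det{}_2(1-V)|\le e^{\|V\|_{\rm HS}^2/2}.$$

Take $U=\zeta T^\circ$ and $V=\zeta(1-\zeta T^\circ)^{-1}R$, so that $(1-U)(1-V)=1-\zeta X$. Equations (19) and (21) bound $\|V\|_{\rm HS}$.

In ${\rm Tr}\,UV=\zeta^2\,{\rm Tr}[T^\circ(1-\zeta T^\circ)^{-1}R]$, only the squares $S\times S$ contribute. There a bounded kernel is paired with one of bounded $L^1$ norm, so this trace is $O(1)$. Thus

$$\Phi(w)=\frac{\det_2(1-\zeta X)}{\det_2(1-\zeta T^\circ)}$$

is analytic and uniformly bounded on $\mathcal W$, with $\Phi(0)=1$.

By Eqs. (3) and (6), its zeros can only be the negative numbers $-1/n_j$. Schwarz's lemma excludes zeros from a disc $|w|<\delta$, with $\delta$ uniform over the family.

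So $\ln\Phi$ is analytic on the convex domain $\mathcal W\cap\{{\rm Re}\,w>-\delta\}$. It vanishes at $0$, and its real part is bounded above. The Borel–Carathéodory inequality, transferred by a Riemann map, bounds $|\ln\Phi|$ on compact subsets of this domain. These include a neighborhood of $[0,1]$.

Combining this with Eqs. (6) and (20), and putting $\xi=\alpha y/\pi$, proves Eq. (15) with

$$\psi_m(x)=-\frac\alpha{4\pi^2m}\int_{\mathbb R}\ln\Big[1+(1-x^2)\frac{\sinh^2my}{\sinh y\,\sinh\alpha y}\Big]dy .\tag{22}$$

#### 4. The integral

For $0\le x\le1$, the function $\sin(m+1)\varphi-x\sin m\varphi$ changes sign on each of the $m$ intervals cut out of $(0,\pi)$ by the points $j\pi/m$. Divided by $\sin\varphi$, it is a polynomial of degree $m$ in $\cos\varphi$. It therefore has exactly $m$ roots $\varphi_j$ in $(0,\pi)$, and

$$\sinh(m+1)y\mp x\sinh my=2^m\sinh y\prod_j(\cosh y\mp\cos\varphi_j).$$

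Since $\sinh y\sinh\alpha y=\sinh^2(m+1)y-\sinh^2my$, the bracket in Eq. (22) equals

$$\prod_j\frac{\cosh2y-\cos2\varphi_j(x)}{\cosh2y-\cos2\varphi_j(1)},\qquad\varphi_j(1)=\frac{(2j-1)\pi}\alpha .$$

Now use

$$\int_0^\infty\ln(1-2e^{-2y}\cos2\varphi+e^{-4y})\,dy=-\sum_{n\ge1}\frac{\cos2n\varphi}{n^2}=\frac{\pi^2}{12}-\Big(\varphi-\frac\pi2\Big)^2$$

and $\sum_j(\varphi_j(1)-\pi/2)^2=\pi^2m(2m-1)/(12\alpha)$. This gives Eq. (16).

At $x=0$ the roots are $j\pi/(m+1)$, and for $m=1$ the root obeys $2\cos\varphi=x$. These yield the first and last formulas of Eq. (17).

For the middle formula, differentiate Eq. (22) and use $\sinh^2my/\sinh y=\sum_{j=1}^m\sinh(2j-1)y$:

$$\psi_m'(1)=\frac\alpha{2\pi^2m}\sum_{j=1}^m\int_{\mathbb R}\frac{\sinh(2j-1)y}{\sinh\alpha y}\,dy=\frac1{2\pi m}\sum_{j=1}^m\tan\frac{(2j-1)\pi}{2\alpha}=\frac{C_m}2 .\qquad\square$$

The last equality agrees with Eq. (1), which Ref. [6] obtained by a different method.

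### C. Consequences

**Fluctuations.** The error in Eq. (15) is analytic and bounded near $x=1$. By Cauchy's estimate, the $n$th cumulant of $N$ is

$$\sum\Lambda_m\,(x\partial_x)^n\psi_m\big|_{x=1}+O(1).$$

Every cumulant is thus at most linear in the total rapidity, while the variance $2\sum n_j(1+n_j)$ is at least twice the mean. The standardized count therefore becomes Gaussian as $\sum\Lambda_m\to\infty$.

**Vacuum persistence.** A peak of fixed order $2m$ contributes a factor $\gamma^{-m/[12(m+1)]}$ to $P_0$, up to constants bounded above and below. The width of the peak does not affect the exponent.

**The $PP^2$ mirror.** For $z=-v\ln(1+t^2)$,

$$1-|\dot z|=(1-v)+v\,\frac{(|t|-1)^2}{1+t^2}.$$

There are two peaks with $m=1$, and the hypotheses hold as $v\to1$. Hence

$$\ln G(x)=\Big[\frac3{\pi^2}\arcsin^2\frac x2-\frac1{12}\Big]\ln\gamma+O(1).\tag{23}$$

In particular,

$$\langle N\rangle=\frac{\ln\gamma}{\sqrt3\,\pi}+O(1),\qquad\frac{{\rm Var}\,N}{\langle N\rangle}\to\frac43+\frac{2\sqrt3}\pi,\qquad P_0\asymp\gamma^{-1/12}.$$

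The finite limit reported in Ref. [5] is therefore incorrect. The leading divergence of the mean also follows from the law of Ref. [6].

**A peak that changes order.** Reference [6] poses the problem of the trajectory

$$t=\varsigma+\frac{\varepsilon\varsigma^3}3+\frac{\varsigma^5}5,\qquad z=-v\varsigma,$$

when $\varepsilon\to0$ and $v\to1$ together. Here

$$1-|\dot z|=\frac{1-v+\varepsilon\varsigma^2+\varsigma^4}{1+\varepsilon\varsigma^2+\varsigma^4},\qquad\varsigma=t+O(t^3).$$

So Eq. (14) holds uniformly for $0\le\varepsilon\le1$, with $(c_0,c_1,c_2)=(1-v,\varepsilon,1)$. The tail $\dot z\sim|t|^{-4/5}$ is admissible.

The quadratic stage runs from $\sqrt{c_0/\varepsilon}$ to $\sqrt\varepsilon$ when $\varepsilon^2>c_0$, and is empty otherwise. With $\Lambda=\ln\max(1,\varepsilon\gamma)$, Result 2 gives

$$\ln G(x)=\Lambda\,\psi_1(x)+(\ln\gamma-\Lambda)\,\psi_2(x)+O(1).\tag{24}$$

The two-sided mean is $C_1\Lambda+C_2(\ln\gamma-\Lambda)+O(1)$, uniformly through the transition.

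## V. Conclusions

The cubic mirror (7) is self-dual, asymptotically static and of finite energy, and it can reach any speed below that of light. All of its normal-mode occupations, and hence all of its counting probabilities, are explicit.

For ultrarelativistic peaks of the form (14), each unit of rapidity gained under the power law $s^{2m}$ adds the same function $\psi_m$ to $\ln G$. This fixes every cumulant up to a bounded term, gives a rational exponent for vacuum persistence, and covers peaks whose order changes in the limit.

We have not found the plane-wave coefficients $\beta_{\omega\omega'}$ of the cubic mirror in closed form, nor evaluated the bounded term in Eq. (15). Both are natural next problems.
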